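\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{On Complex Facets of the Odd-Red Bipartite Perfect Matching Polytope:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bipartite graph with some edges colored red, the perfect matchings with an odd number of red edges span the odd-red bipartite perfect matching polytope.
N\"agele, N\"obel, and Zenklusen showed that this polytope can have exponentially many facets whose integral representations all need a coefficient of size $\Omega(n)$ and $\Omega(\sqrt n)$ different coefficients, where $n$ is the number of vertices.

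We give a short, self-contained proof of their theorem.
It uses only matchings with three red edges, which are directed triangles, and it computes no dimension.
The same argument improves the two bounds to $2^{\Omega(n)}$ and $\Omega(n)$, and it carries over to bimodular integer programs.
\end{abstract}

\section{Introduction}

A single parity constraint often leaves a combinatorial optimization problem tractable, as in the minimum odd cut problem of Padberg and Rao~\cite{PR82}.
Its effect on the associated polytope can be much more drastic.
This paper concerns the following example.

\begin{center}
\fbox{\parbox{0.92\linewidth}{\textbf{Bipartite Odd-Red Perfect Matching:}
The input is a bipartite graph $G=(V,E)$ and a set $R\subseteq E$ of red edges.
Does $G$ have an \emph{odd-red} perfect matching, that is, one with an odd number of edges in $R$?}}
\end{center}

Let $P_{(G,R)}\subseteq\mathbb R^E$ be the convex hull of the incidence vectors of these matchings.
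Two lines of research lead to this polytope.
The first is integer programming with bounded subdeterminants: the problem is a bimodular integer program, so the algorithm of Artmann, Weismantel, and Zenklusen~\cite{AWZ17} optimizes over $P_{(G,R)}$ in polynomial time.
The second is the polyhedral approach to derandomizing the exact matching algorithm of Mulmuley, Vazirani, and Vazirani~\cite{MVV87}.
In that context, Jia, Svensson, and Yuan~\cite{JSY23} proved that $P_{(G,R)}$ can have exponential extension complexity, and proposed a relaxation with $0/1$ coefficients.
N\"agele, N\"obel, and Zenklusen~\cite{NNZ26} then showed that no description with such simple coefficients exists in general.

\subsection{The facets of N\"agele, N\"obel, and Zenklusen}

Call $(a,b)\in\mathbb R^E\times\mathbb R$ a \emph{representation} of a facet $F$ if $F=\{x\in P_{(G,R)}\colon a^\top x=b\}$.
Representations are not unique up to scaling, since one can add multiples of the degree equations $x(\delta(v))=1$.
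The main result of~\cite{NNZ26} covers all integral ones.

\begin{theorem}[{\cite[Theorem 1]{NNZ26}}]\label{thm:nnz}
Let $n$ be a positive even integer.
One can choose an $n$-vertex bipartite graph $G=(V,E)$, a set $R\subseteq E$, and a family $\mathcal F$ of facets of $P_{(G,R)}$, of size exponential in $n$, so that each integral representation $(a,b)$ of each $F\in\mathcal F$ satisfies
\begin{equation}\label{eq:nnz}
\max_{e\in E}|a_e|\geq\frac{n-4}{2}
\qquad\text{and}\qquad
|\{a_e\colon e\in E\}|\geq\sqrt{\frac{n-1}{2}}\enspace.
\end{equation}
\end{theorem}

The condition on $|\mathcal F|$ is asymptotic.
(For $n=2$, the polytope of a simple graph has at most one point.)

The proof in~\cite{NNZ26} has four stages.
Explicit inequalities are shown to be valid for the dominant of the odd cycle polytope.
A spanning argument shows that they define facets there.
A second spanning argument, based on a notion of expressibility, moves these facets to $P_{(G,R)}$.
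Finally, the affine hull of $P_{(G,R)}$ is used to list and analyze all their representations.\footnote{In that proof, $n$ is odd and counts the vertices on one side of $G$. In terms of the total number of vertices, it treats $n\equiv2\pmod 4$ and gives \eqref{eq:nnz} with $n/2$ in place of $n$. We obtain \eqref{eq:nnz} as stated, in both residue classes.}
We know of no other proof.

\subsection{Our results}

We prove the following stronger statement by a shorter route.

\begin{theorem}\label{thm:main}
Let $n\geq20$ be even and let $k=\lfloor n/4\rfloor-1$.
Let $G=K_{n/2,n/2}$, and let $R$ consist of all edges outside a fixed perfect matching.
Then $P_{(G,R)}$ has at least $(k-2)!$ facets whose integral representations $(a,b)$ all satisfy
\[
\max_{e\in E}|a_e|\geq2^{k-4}
\qquad\text{and}\qquad
|\{a_e\colon e\in E\}|\geq\frac{k+1}{2}\enspace.
\]
\end{theorem}

Theorem~\ref{thm:nnz} follows.
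Indeed, $(k-2)!=2^{\Omega(n\log n)}$, and for every even $n\geq40$ we have $k\geq9$ and $n\leq4k+6$, so
\[
2^{k-4}\geq2k+1\geq\frac{n-4}{2}
\qquad\text{and}\qquad
\Big(\frac{k+1}{2}\Big)^2\geq2k+3\geq\frac n2\enspace.
\]
The finitely many $n<40$ do not affect the growth of $|\mathcal F|$, and we take $\mathcal F=\emptyset$ for them.
We do not determine which of these small $n$ admit a facet satisfying \eqref{eq:nnz}.

The main simplification is that we never write down a facet-defining inequality.
We exhibit a small face and a vertex outside it, and take any facet that contains the face but misses the vertex.
A recurrence then forces its coefficients to be complex.
This removes the odd cycle dominant, both spanning arguments, expressibility, and the affine hull.
From polytope theory we need two textbook facts~\cite[Chapter~2]{Zie95}: a face of a face is a face, and every proper face is the intersection of the facets containing it.

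Several ingredients come from~\cite{NNZ26}: the colored graph, the use of tight triangles through two auxiliary nodes, and the idea of viewing $a$ as a matrix and studying alternating sums and pairs of rows.
The other closest work is by Maurras and Nguyen~\cite{MN02}, on the convex hull of the triangles of an undirected complete graph.
By sequential lifting, they found facets of that polytope with exponentially spread coefficients and a growing number of different coefficients.
Locating complicated structure in a face is a familiar strategy, used for example by Billera and Sarangarajan~\cite{BS96}.
So is deriving large facet coefficients from ill-conditioned $0/1$ systems; see Alon and V\~u~\cite{AV97} and~\cite[Section~5]{Zie00}.
Our proof does not invoke any result of these papers.

Like the original proof, ours extends to bimodular integer programs.
For programs with $N$ variables, \cite{NNZ26} obtains $\Omega(N^{1/4})$ different coefficients.
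We get the optimal order $\Omega(N)$.

\begin{theorem}\label{thm:bimodular}
For every $k\geq4$, the integer hull of some bimodular integer program with $13k+4$ variables has a facet whose integral representations all have at least $(k+1)/2$ different coefficients, one of them of absolute value at least $2^{k-4}$.
\end{theorem}

\subsection{Organization of this paper}

Section~\ref{sec:approach} gives the construction and states three lemmas.
Appendix~\ref{sec:proofs} proves them and deduces Theorem~\ref{thm:main}.
Section~\ref{sec:bimodular} proves Theorem~\ref{thm:bimodular} and is not needed for the main result.

\section{An overview of the approach via directed triangles}\label{sec:approach}

Take $n$, $k$, $G$, and $R$ as in Theorem~\ref{thm:main}, and write $P=P_{(G,R)}$.
Index both sides of $G$ by a set $U$ of $n/2$ \emph{nodes}, so that
\[
E=U\times U\qquad\text{and}\qquad R=\{(p,q)\in E\colon p\neq q\}\enspace.
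\]
Note that $k\geq4$ and $|U|\geq2k+2$.
Perfect matchings are permutations of $U$, and the odd-red ones are those that move an odd number of nodes.

We view red edges as arcs on $U$.
A \emph{triangle} $T=(p,q,r)$ is a directed cycle $p\to q\to r\to p$ on three distinct nodes.
Together with the edges $(z,z)$ at all other nodes, it forms an odd-red perfect matching, whose incidence vector we call $x^T$.
For a function $g$ on nodes, we write $g(T)=g(p)+g(q)+g(r)$.

\begin{observation}\label{obs:face}
For every digraph $D=(U,A)$ with $A\subseteq R$, the points $x^T$, for $T$ a triangle of $D$, are the vertices of a face $F_D$ of $P$.
\end{observation}

\begin{proof}
No permutation moves exactly one node, so $x(R)\geq3$ is valid for $P$.
The vertices attaining equality are the $3$-cycles.
Intersect this face with the faces $x_e=0$ for $e\in R\setminus A$.
\end{proof}

\subsection{A ring of triangles that forces doubling}

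Suppose that a function sums to zero on two triangles $(u,v,u')$ and $(u,v,v')$.
If it has value $\lambda$ at both $u$ and $v$, then it has value $-2\lambda$ at both $u'$ and $v'$.
We repeat this step around a ring.

\begin{definition}[Ring]
Choose a set $W=\{u_1,v_1,\dots,u_k,v_k\}$ of $2k$ nodes.
Call $\{u_i,v_i\}$ \emph{level} $i$, and identify level $k+1$ with level $1$.
The \emph{ring} is the digraph $H$ on $W$ formed by the arcs of the $2k$ triangles
\begin{equation}\label{eq:ring}
(u_i,v_i,u_{i+1})\quad\text{and}\quad(u_i,v_i,v_{i+1})\qquad(1\leq i\leq k)\enspace.
\end{equation}
We single out the triangle $T^*=(u_{k-1},v_{k-1},u_k)$, and define $\gamma\colon W\to\mathbb Z$ by
\[
\gamma(v_i)=(-2)^i\quad(1\leq i\leq k),\qquad
\gamma(u_i)=(-2)^i\quad(1\leq i<k),\qquad
\gamma(u_k)=2-(-2)^k\enspace.
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
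\foreach \i in {1,2,3}{
  \node[circle,draw,inner sep=2pt] (u\i) at (2.8*\i,1.5) {$u_{\i}$};
  \node[circle,draw,inner sep=2pt] (v\i) at (2.8*\i,0) {$v_{\i}$};
  \draw[->] (u\i) -- (v\i);
}
\foreach \i/\j in {1/2,2/3}{
  \draw[->] (v\i) -- (u\j);
  \draw[->] (v\i) -- (v\j);
  \draw[->] (u\j) -- (u\i);
  \draw[->] (v\j) -- (u\i);
}
\node at (2.8,-0.7) {$-2$};
\node at (5.6,-0.7) {$4$};
\node at (8.4,-0.7) {$-8$};
\end{tikzpicture}
\caption{The first three levels of the ring, with their values of $\gamma$.}
\end{figure}

\begin{lemma}\label{lem:ring}
A function $g\colon W\to\mathbb R$ satisfies $g(T)=0$ for all triangles $T\neq T^*$ of $H$ if and only if it is a multiple of $\gamma$.
Moreover, $\gamma(T^*)\neq0$.
\end{lemma}

\subsection{Transferring the doubling to a facet}

The function $\gamma$ lives on nodes, while coefficients live on edges.
To link the two, choose distinct nodes $s,t\in U\setminus W$.
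Let $D$ be the digraph on $U$ with the arcs of $H$, the arc $(s,t)$, and the arcs
\[
(s,z),\quad(z,s),\quad(t,z)\qquad(z\in W)\enspace.
\]
We will see that some facet contains all vertices of $F_D$ except $x^{T^*}$.
In any representation of it, the triangles through $s$ express the coefficients on the ring in terms of rows $s$ and $t$ of the matrix $a=(a_{pq})$.
Lemma~\ref{lem:ring} then determines the difference of these rows.

\begin{lemma}\label{lem:facet}
There is a facet of $P$ such that each of its representations $(a,b)$ satisfies
\[
a_{sv_i}-a_{tv_i}=c+\mu(-2)^i\qquad(1\leq i\leq k)
\]
for some reals $c$ and $\mu\neq0$, which may depend on $(a,b)$.
\end{lemma}

\subsection{Deducing complexity from two rows}

Both bounds of Theorem~\ref{thm:main} now follow from a statement about $2k$ integers.

\begin{lemma}\label{lem:rows}
Let $\alpha_i$ and $\beta_i$ be integers with $\alpha_i-\beta_i=c+\mu(-2)^i$ for $1\leq i\leq k$, where $c,\mu\in\mathbb R$ and $\mu\neq0$.
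Then the set $S=\{\alpha_1,\beta_1,\dots,\alpha_k,\beta_k\}$ has an element of absolute value at least $2^{k-4}$, and $|S|\geq(k+1)/2$.
\end{lemma}

The two rows also reveal the order of the nodes $v_i$.
Reordering these nodes therefore yields many different facets.

\section{Complex facets of bimodular polytopes}\label{sec:bimodular}

A system of linear inequalities is \emph{bimodular} if its matrix is integral, has full column rank, and has all maximal minors in $\{0,\pm1,\pm2\}$.

\begin{proof}[Proof of Theorem~\ref{thm:bimodular}]
Let $|U|=2k+2$, and keep in $G$ only the $2k+2$ edges $(z,z)$ and the $11k+1$ arcs of $D$.
The proofs of Observation~\ref{obs:face} and Lemma~\ref{lem:facet} need no other edges, so they apply unchanged to this subgraph.
We use the formulation from~\cite{NNZ26}, with the extra variable $y$ left free:
\[
x(\delta(v))=1\quad(v\in V),\qquad x\geq0,\qquad x(R)-2y=1\enspace.
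\]
It has $13k+4$ variables.
Written with inequalities, its matrix has full column rank.
A nonsingular maximal square submatrix contains exactly one of the two rows involving $y$.
Expanding along the column of $y$ gives $\pm2$ times a minor of a totally unimodular matrix, so the system is bimodular.

Its integer hull is the image of $P_{(G,R)}$ under the affine injection $x\mapsto(x,(x(R)-1)/2)$.
Let $a^\top x+\eta y=b$ be an integral representation of the image of the facet from Lemma~\ref{lem:facet}.
Then $a^\top x+\frac\eta2x(R)=b+\frac\eta2$ represents that facet itself.
The edges $(s,v_i)$ and $(t,v_i)$ are both red, so $\eta$ cancels in the difference of their coefficients.
Hence Lemma~\ref{lem:rows} applies with $\alpha_i=a_{sv_i}$ and $\beta_i=a_{tv_i}$.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:approach}}\label{sec:proofs}

\subsection{Solving the equations of the ring}

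\begin{proof}[Proof of Lemma~\ref{lem:ring}]
We first check that \eqref{eq:ring} lists all triangles of $H$.
Each arc changes the level by $0$, $+1$, or $-1$ modulo $k$.
As $k\geq4$, the three changes along a triangle sum to $0$.
They are not all $0$, because a level has only two nodes, so each of $0,+1,-1$ occurs once.
The $+1$ arc has the form $(v_i,z)$ with $z$ in level $i+1$.
Every $-1$ arc ends in some $u_j$, so the arc entering $v_i$ is the $0$ arc $(u_i,v_i)$.
Thus the triangle is $(u_i,v_i,z)$, as claimed.

We have $\gamma(u_i)+\gamma(v_i)=-\gamma(v_{i+1})$ for every $i$, including $i=k$, where both sides equal $2$.
So the sum of $\gamma$ over a triangle $(u_i,v_i,z)$ is $\gamma(z)-\gamma(v_{i+1})$.
This vanishes unless $z=u_k$, in which case the triangle is $T^*$ and the sum is $2-2(-2)^k\neq0$.

Conversely, let $g(T)=0$ for all $T\neq T^*$.
After subtracting a multiple of $\gamma$, we may assume $g(u_k)+g(v_k)=0$.
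The triangles \eqref{eq:ring} other than $T^*$ now force $g$ to vanish on levels $1,2,\dots,k-1$ in turn, and then at $v_k$.
Hence $g(u_k)=0$ as well.
\end{proof}

\subsection{Obtaining a facet}

\begin{proof}[Proof of Lemma~\ref{lem:facet}]
The only arc of $D$ entering $t$ is $(s,t)$.
So the triangles of $D$ are those of $H$, the triangles $(s,p,q)$ for arcs $(p,q)$ of $H$, and the triangles $(s,t,q)$ for $q\in W$.
Define $w\in\mathbb R^E$ by
\[
w_{pq}=\gamma(p)\ \text{ for arcs $(p,q)$ of $H$},\qquad
w_{sp}=-\gamma(p)\ \text{ for $p\in W$},\qquad
w_e=0\ \text{ otherwise}.
\]
Then $w^\top x^T=\gamma(T)$ for the triangles of $H$, and $w^\top x^T=0$ for the other two kinds.
By Lemma~\ref{lem:ring}, $w^\top x$ is nonzero at exactly one vertex of the face $F_D$ from Observation~\ref{obs:face}, namely $x^{T^*}$.
Thus $w^\top x$ does not change sign on $F_D$, and $w^\top x=0$ defines a face of $F_D$, hence of $P$.
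This face misses $x^{T^*}$ and is the intersection of the facets containing it.
So $P$ has a facet $F$ that contains all vertices of $F_D$ except $x^{T^*}$, and does not contain $x^{T^*}$.

Let $(a,b)$ be any representation of $F$, and put $d(z)=a_{sz}-a_{tz}$ for $z\in W$.
For every $q\in U$, subtract $a_{qq}$ times the degree equation $\sum_px_{pq}=1$ from $a^\top x=b$.
This changes neither $F$ nor $d$, so we may assume $a_{qq}=0$ for all $q$.
Now $a^\top x^T$ is the sum of $a$ over the three arcs of $T$.

For each arc $(p,q)$ of $H$, the triangles $(s,p,q)$ and $(s,t,q)$ give points of $F$.
Hence $a_{sp}+a_{pq}+a_{qs}=b=a_{st}+a_{tq}+a_{qs}$, that is,
\[
a_{pq}=a_{st}+a_{tq}-a_{sp}\enspace.
\]
Summing around a triangle $T$ of $H$ gives $a^\top x^T=3a_{st}-d(T)$.
With $c=a_{st}-b/3$ and $g(z)=d(z)-c$, this reads
\[
g(T)=b-a^\top x^T\enspace.
\]
The right-hand side is zero for $T\neq T^*$, so $g=\mu\gamma$ for some $\mu$ by Lemma~\ref{lem:ring}.
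It is nonzero for $T=T^*$, so $\mu\neq0$.
In particular, $d(v_i)=c+\mu(-2)^i$ for $1\leq i\leq k$.
\end{proof}

\subsection{Bounding coefficients and counting facets}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
Put $d_i=\alpha_i-\beta_i$.
Then $d_2-d_1=6\mu$ is a nonzero integer, so
\[
4\max_{\sigma\in S}|\sigma|\ \geq\ |d_k-d_{k-1}|\ =\ 2^{k-2}\,|d_2-d_1|\ \geq\ 2^{k-2}\enspace.
\]

For the second bound, form a bipartite multigraph on two copies of $S$, in which edge $i$ joins $\alpha_i$ on the left to $\beta_i$ on the right.
Suppose that it has a cycle, possibly of length two, with edges $i_1,\dots,i_{2r}$ in this order.
In the alternating sum of the $d_{i_j}$, each vertex of the cycle appears twice with opposite signs.
Therefore
\[
0=\sum_{j=1}^{2r}(-1)^jd_{i_j}=\mu\sum_{j=1}^{2r}(-1)^j(-2)^{i_j}\enspace.
\]
This is impossible, since among distinct powers of two the largest exceeds the sum of the others.
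So the multigraph is a forest, and $k\leq2|S|-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be one of the $(k-2)!$ permutations of $\{1,\dots,k\}$ that fix $1$ and $2$.
Apply Lemma~\ref{lem:facet} with $v_{\pi(i)}$ in the role of $v_i$, and call the resulting facet $F_\pi$.
By Lemma~\ref{lem:rows}, every integral representation of $F_\pi$ satisfies both bounds.

It remains to see that these facets are distinct.
Suppose that $(a,b)$ represents both $F_\pi$ and $F_\rho$, and put $d(z)=a_{sz}-a_{tz}$.
Then
\[
d(v_{\pi(i)})=c+\mu(-2)^i\qquad\text{and}\qquad d(v_{\rho(i)})=c'+\mu'(-2)^i\qquad(1\leq i\leq k)
\]
with $\mu,\mu'\neq0$.
The cases $i=1,2$ give $(c,\mu)=(c',\mu')$, so $d(v_{\pi(i)})=d(v_{\rho(i)})$ for all $i$.
As $\mu\neq0$, the function $d$ is injective on $\{v_1,\dots,v_k\}$.
Hence $\pi=\rho$.
\end{proof}

\end{document}
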